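# Generalized cohesiveness by greedy ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hummel and Jockusch proved that for every $n\ge1$ there is an $n$-cohesive set computable from $0^{(n)}$. Their proof rests on the existence of a low$_2$ cohesive set. We give a short proof that needs only Post's theorem and the extension of filters to ultrafilters. We also reprove their theorem on the degrees of $n$-cohesive and $n$-r-cohesive sets, without using Seetapun's theorem or the Jockusch–Stephan theorems.

## 1. Introduction

We identify a subset of $[\omega]^n$ with a 2-coloring. An infinite set $A$ is *almost homogeneous* for a coloring if $A$ minus some finite set is homogeneous. It is *$n$-cohesive* if it is almost homogeneous for every c.e. subset of $[\omega]^n$. It is *$n$-r-cohesive* if this holds for every computable subset. We say "over $Z$" for the relativized notions.

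The following results are due to Hummel and Jockusch [HJ]. We refer throughout to the 1997 arXiv version.

**Theorem A.** *For every $n\ge1$ there is an $n$-cohesive set $A\le_T0^{(n)}$, that is, a $\Delta^0_{n+1}$ one.*

**Theorem B.** *Let $n\ge2$.*

1. *No $n$-r-cohesive set is computable from $0^{(n-1)}$.*
2. *A set $D$ is computable from every $n$-r-cohesive set iff $D\le_T0^{(n-2)}$.*
3. *A set $D$ is computable from every $n$-cohesive set iff $D\le_T0^{(n-1)}$.*
4. *The jumps of the $n$-cohesive degrees are exactly the degrees $\ge\mathbf 0^{(n+1)}$.*
5. *If $A$ is $n$-r-cohesive, then $0^{(n)}<_TA'$.*

*Consequently, some $n$-r-cohesive degree is not $n$-cohesive, and some $(n-1)$-cohesive degree is not $n$-r-cohesive.*

The paper [HJ] also claims that there is a $\Pi^0_2$ 2-cohesive set. **That claim is false.** Its authors later refuted it [JL].

**Theorem C** (Jockusch and Lakins). *For $n\ge2$, no $\Pi^0_n$ set is $n$-r-cohesive.*

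No $\Sigma^0_n$ set is $n$-r-cohesive either, by B(1), since an infinite $\Sigma^0_n$ set has an infinite $\Delta^0_n$ subset. So for $n\ge2$, Theorem A is optimal in the arithmetical hierarchy. A single c.e. coloring does have an infinite $\Pi^0_n$ homogeneous set [HJ2], but Theorem A treats all colorings at once.

### Previous proofs, and what is new

**Theorem A.** The only previous proof I know is that of [HJ]. It is an induction on a relativized statement. Each step passes to a low$_2$ cohesive set, applies the inductive hypothesis to the limit colorings, and thins the result. The sharp bound comes from the existence of a low$_2$ cohesive set, a theorem of Jockusch and Stephan [JSt]; see also [CJS].

Section 2 replaces that theorem by a greedy argument of a few lines, Lemma 1. No auxiliary cohesive set is built, no double jump is controlled, and nothing is thinned. This is the main contribution.

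**Theorem B.** The proof in [HJ] uses Seetapun's theorem [SS], a modified exact pair construction, and the Jockusch–Stephan description of the jumps of r-cohesive degrees. It also uses lower bounds from [J], the recursion theorem, and an upward closure theorem. The usual modern proof of Seetapun's theorem [DJ] first builds a cohesive set and then runs a two-sided Mathias construction. One must still diagonalize over all colorings afterwards.

In Section 4, a second greedy lemma lets one construction do all three jobs. Beyond textbook facts about the jump, such as the limit lemma, our proof of Theorem B uses only these classical results.

- **Basis theorems** [JSo]. Let $Q\subseteq2^\omega$ be a nonempty $\Pi^0_1(X)$ class. Some $g\in Q$ has $(g\oplus X)'\equiv_TX'$ (*low basis*). If $D\not\le_TX$, some $g\in Q$ has $D\not\le_Tg\oplus X$ (*cone avoidance*).
- **Jump inversion** [F1]. If $D\ge_TX'$, there is $B\ge_TX$ with $B'\equiv_TB\oplus X'\equiv_TD$.

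**Borrowed ideas.** The ultrafilter proof of Ramsey's theorem is folklore. Lemma 1 is modeled on the proof of the low basis theorem, and maximizing states is Friedberg's device [F2]. Lemma 5 applies cone avoidance to a class of covers, as in [SS, DJ]. Both lemmas are relatives of the largeness arguments in [CJS, MP]. The reduction of the exponent in Section 4 follows [J]. Section 3 condenses known arguments from [HJ, JSt, M]. Section 5 proves Theorem C for completeness, with no claim of novelty.

## 2. Proof of Theorem A

We follow the ultrafilter proof of Ramsey's theorem, eliminating one variable at a time by taking limits. Done naively, computing a limit coloring costs one jump, and asking existential questions about it costs another. We choose the ultrafilter so that one jump pays for both.

An *$X$-lattice* is a family of subsets of $\omega$, given by numerical codes, such that:

- codes for finite unions and intersections can be computed;
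- $X$ decides from a code whether the coded set is empty.

A subfamily is *$X$-c.e.* if it is given by an $X$-c.e. set of codes. A family has the *f.i.p.* if all its finite intersections are nonempty.

**Lemma 1.** *Let $\mathcal L$ be an $X$-lattice, and let $\mathcal F\subseteq\mathcal L$ be an $X$-c.e. family with the f.i.p. There is an ultrafilter $U\supseteq\mathcal F$ such that $X'$ decides, from an index of an $X$-c.e. family $\mathcal G\subseteq\mathcal L$, whether $\mathcal G\subseteq U$.*

*Proof.* Go through the $X$-c.e. families $\mathcal G_0,\mathcal G_1,\dots$ in order. Accept $\mathcal G_i$ if its union with $\mathcal F$ and the previously accepted families has the f.i.p. This is a $\Pi^0_1(X)$ question, so $X'$ computes the set of accepted indices. Extend the union of $\mathcal F$ and all accepted families to an ultrafilter $U$. Every accepted family is contained in $U$. No rejected family is, because $U$ has the f.i.p. ∎

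### Taking limits

Fix $n$, and let $W_0,W_1,\dots$ be the standard list of c.e. subsets of $[\omega]^n$. For $1\le j\le n$, a tuple of *level $j$* is a tuple of numbers $(e,x_1,\dots,x_{n-j})$. We define a set $V(t)$ for each such tuple $t$. At level 1, put
$$V(e,x_1,\dots,x_{n-1})=\{y:\{x_1,\dots,x_{n-1},y\}\in W_e\}.$$
For each $j<n$ we will choose an ultrafilter $U_j$. For $u$ of level $j+1$, we then put
$$V(u)=\{x:V(u,x)\notin U_j\}.$$
For $t$ of level $j<n$, let $G(t)$ be whichever of $V(t)$ and its complement lies in $U_j$. By definition,
$$\text{if } y\in G(u,x),\quad\text{then}\quad y\in V(u,x)\iff x\notin V(u).\tag{1}$$

Let $\mathcal L_j$ consist of the finite unions of sets
$$S\cap V(t_1)\cap\dots\cap V(t_m),$$
where $S$ is $\Sigma^0_j$, $m\ge0$, and the $t_i$ have level $j$. These expressions serve as codes. Let $\mathcal F_j$ consist of the tails $\{y:y>b\}$ and the sets $G(t)$ with $t$ of level less than $j$. We choose the ultrafilters so that, for each $j\le n$:

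- **(a)** $\mathcal L_j$ is a $0^{(j)}$-lattice.
- **(b)** $\mathcal F_j$ has the f.i.p., and $0^{(j)}$ computes an $\mathcal L_j$-code for $G(t)$ from any $t$ of level less than $j$.

Both hold for $j=1$, since the members of $\mathcal L_1$ are uniformly c.e. and $\mathcal F_1$ consists of tails. Suppose they hold for some $j<n$. Put $X=0^{(j)}$, and obtain $U_j$ by applying Lemma 1 to $\mathcal L_j$ and $\mathcal F_j$.

To prove (a) for $j+1$, let $S$ be $\Sigma^0_{j+1}$, that is, $X$-c.e. Let $u_1,\dots,u_m$ have level $j+1$. An ultrafilter contains a finite union iff it contains one of the terms. Hence
$$S\cap V(u_1)\cap\dots\cap V(u_m)=\varnothing
\iff
\{\,V(u_1,x)\cup\dots\cup V(u_m,x):x\in S\,\}\subseteq U_j .$$
The family on the right is an $X$-c.e. subfamily of $\mathcal L_j$, uniformly in the data. So $X'$ decides the question.

For (b), note that $\mathcal F_{j+1}\subseteq U_j$, which gives the f.i.p. The sets $L\in\mathcal L_j$ are uniformly $X$-computable, since we can test whether $L\cap\{y\}$ is empty. So they and their complements have $\Sigma^0_{j+1}$ indices, uniformly. For $t$ of level $j$, the oracle $X'$ decides whether $V(t)\in U_j$, and so finds an index for $G(t)$. The codes for lower levels convert in the same way.

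### Choosing the set

The *$s$-state* of $y$ is the binary string recording membership of $y$ in the level $n$ sets $V(0),\dots,V(s)$. Order the $s$-states lexicographically. Put $a_{-1}=0$. Given $a_{s-1}$, let
$$E_s=\{y:y>a_{s-1}\}\cap\bigcap\{G(t): t\text{ has level}<n\text{ and all entries}\le a_{s-1}\}.$$
This set is nonempty by (b). Let **$a_s$ be the least element of $E_s$ whose $s$-state is greatest**, and let $A=\{a_0<a_1<\cdots\}$.

*The set $A$ is computable from $0^{(n)}$.* By (b), this oracle finds an $\mathcal L_n$-code for $E_s$. Starting from $E_s$, intersect the current set with each of $V(0),\dots,V(s)$ in turn, skipping any intersection that would be empty. The least element of the result is $a_s$. By (a), all this is effective in $0^{(n)}$.

*The set $A$ is $n$-cohesive.* Fix $e$. For $s\ge e$, the number $a_s$ has the greatest $e$-state in $E_s$, and $a_{s+1}\in E_{s+1}\subseteq E_s$. So the $e$-states of $a_e,a_{e+1},\dots$ are nonincreasing, hence eventually constant. In particular, membership in $V(e)$ is constant on a tail of $A$.

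Take $x_1<\dots<x_n$ in that tail, with $x_1\ge e$. By construction, $x_{k+1}\in G(e,x_1,\dots,x_k)$ for $1\le k<n$. By (1), the statements
$$x_1\in V(e),\qquad x_2\in V(e,x_1),\qquad\dots,\qquad x_n\in V(e,x_1,\dots,x_{n-1})$$
alternate in truth value. The value of the first does not depend on the choice of the $x_i$. So neither does the value of the last, which says that $\{x_1,\dots,x_n\}\in W_e$. This proves Theorem A. ∎

## 3. Lower bounds

In this section $A=\{a_0<a_1<\cdots\}$ is any infinite set.

**Lemma 2.** *Let $k\ge1$. If $A$ is $(k+1)$-r-cohesive over $Z$, then it is $k$-r-cohesive over $Z'$. The same holds with "cohesive" in place of "r-cohesive".*

*Proof.* If $c(\bar x)=\lim_y d(\bar x,y)$, then every infinite set homogeneous for $d$ is homogeneous for $c$. For $c\le_TZ'$, the limit lemma gives such a $d\le_TZ$. If $c$ is $Z'$-c.e., it is defined by a formula $\exists u\,\forall v\,\theta(\bar x,u,v)$ with $\theta\le_TZ$. Define $d$ by $\exists u\le y\,\forall v\,\theta(\bar x,u,v)$. The complement of $d$ is $Z$-c.e. ∎

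In particular, $(n+1)$-r-cohesive implies $n$-cohesive, which implies $n$-r-cohesive. So the notions are linearly ordered.

**Lemma 3.** *Suppose that $A$ is $(m+2)$-r-cohesive, or that $m\ge1$ and $A$ is $(m+1)$-cohesive. Then $0^{(m)}\le_TA$ and $0^{(m+2)}\le_TA'$.*

*Proof.* Let $f\le_T0^{(m)}$ be increasing. In the first case, $A$ is 2-r-cohesive over $0^{(m)}$. Call a pair $x<y$ *close* if $y\le f(x)$. In the second case, $A$ is 2-cohesive over $0^{(m-1)}$. Write $f(x)=\lim_sg(x,s)$ with $g\le_T0^{(m-1)}$, and call $x<y$ close if $y\le g(x,s)$ for some $s$.

In both cases $A$ is almost homogeneous for closeness, and each $x$ is close to only finitely many $y$. So a tail of $A$ has no close pair, and $a_{i+1}>f(a_i)\ge f(i)$ for large $i$. Thus $h(i)=a_{i+1}$ dominates every $0^{(m)}$-computable function.

For $k<m$, it follows that $h$ dominates the settling time of the enumeration of $0^{(k+1)}$ from $0^{(k)}$. Hence $0^{(k+1)}\le_TA\oplus0^{(k)}$. By induction, $0^{(m)}\le_TA$.

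Now $A$ can test whether $\Phi_e^{0^{(m)}}$ halts on all inputs $\le i$ within $h(i)$ steps. For large $i$, the answer is yes if this function is total, and no otherwise. So $A'$ decides totality relative to $0^{(m)}$, and therefore computes $0^{(m+2)}$. ∎

**Lemma 4.** *If $A$ is $n$-r-cohesive, then $A'\not\le_T0^{(n)}$.*

*Proof.* Run $\Phi_e(e)$ for $x$ steps, using as oracle the stage $x$ enumeration of $0^{(n)}$ from $0^{(n-1)}$. Let $f(e,x)=1$ if the output is $0$, and let $f(e,x)=0$ otherwise. If $\Phi_e^{0^{(n)}}(e)$ converges, then $f(e,x)$ differs from it for all large $x$.

Since $f\le_T0^{(n-1)}$, there is a computable $\{0,1\}$-valued $g$ with
$$f(e,x_1)=\lim_{x_2}\cdots\lim_{x_n}g(e,x_1,\dots,x_n).$$
For each $e$, a tail of $A$ is homogeneous for $g(e,\cdot)$, with color
$$p(e)=\lim_i g(e,a_{i+1},\dots,a_{i+n}).$$
Thus $p\le_TA'$. Also $f(e,x)=p(e)$ for all $x$ in that tail. So $p\ne\Phi_e^{0^{(n)}}$ for every $e$. ∎

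## 4. Cone avoidance and the proof of Theorem B

Given $D\not\le_TZ$, call a set $H$ *safe* if it is infinite and $D\not\le_TH\oplus Z$. Call a class of sets *hereditary* if it is closed under subsets.

**Lemma 5.** *Every safe set $Y$ lies in a nonprincipal ultrafilter $U$ with the following property. If a hereditary $\Pi^0_1(Z)$ class contains a member of $U$, then it contains a safe member of $U$.*

*Proof.* List the hereditary $\Pi^0_1(Z)$ classes as $\mathcal C_0,\mathcal C_1,\dots$, and put $Y_0=Y$. If $Y_k$ has a safe subset in $\mathcal C_k$, let $Y_{k+1}$ be one. Otherwise *reject* $\mathcal C_k$ and put $Y_{k+1}=Y_k$. It suffices to find a nonprincipal ultrafilter containing every $Y_k$ and no member of a rejected class.

If there is none, the relevant f.i.p. fails. That is, there are $k$, a finite set $F$, and members $S_i$ of rejected classes $\mathcal C_{k_i}$ such that
$$Y_k\subseteq F\cup S_1\cup\dots\cup S_m.$$
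Increase $k$ so that $k\ge k_i$ for all $i$. The tuples in $\mathcal C_{k_1}\times\dots\times\mathcal C_{k_m}$ satisfying this inclusion form a nonempty $\Pi^0_1(Y_k\oplus Z)$ class. By cone avoidance, we may assume that
$$D\not\le_TS_1\oplus\dots\oplus S_m\oplus Y_k\oplus Z.$$
Some $S_i\cap Y_k$ is infinite. It is a safe subset of $Y_{k_i}$ lying in $\mathcal C_{k_i}$, which contradicts the rejection of that class. ∎

**Proposition 6.** *Let $n\ge2$ and $D\not\le_TZ^{(n-2)}$. Every infinite $Y\le_TZ$ has a subset $A$ that is $n$-r-cohesive over $Z$ and does not compute $D$.*

*Proof for $n=2$.* The set $Y$ is safe, so Lemma 5 gives an ultrafilter $U$. List the $Z$-computable 2-colorings of pairs as $c_0,c_1,\dots$. For each $k$, choose a color $i_k$ such that
$$T_k=\{x:N_k(x)\in U\}\in U,\qquad\text{where } N_k(x)=\{y>x:c_k(x,y)=i_k\}.$$
A *$k$-block* is a nonempty finite set whose pairs all have $c_j$-color $i_j$, for every $j\le k$. A computation from a finite oracle counts as convergent only if it queries no number above the oracle's maximum.

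We maintain a finite set $F$ and a set $S\in U$ lying above $F$. Initially $F=\varnothing$ and $S=Y$.

At stage $k$, first replace $S$ by $S\cap T_k$. Let $\mathcal C$ be the class of sets $H$ for which there are no $k$-blocks $B_0,B_1\subseteq H$ and input $w$ with
$$\Phi_k^{F\cup B_0}(w){\downarrow}\ne\Phi_k^{F\cup B_1}(w){\downarrow}.$$
This is a hereditary $\Pi^0_1(Z)$ class.

- **(i)** If $S\notin\mathcal C$, choose a $k$-block $B\subseteq S$ with $\Phi_k^{F\cup B}(w){\downarrow}\ne D(w)$ for some $w$.
- **(ii)** If $S\in\mathcal C$, choose a safe $H\in\mathcal C\cap U$. Replace $S$ by $S\cap H$, and let $B$ be any one-element subset of $S$.

End the stage by adding $B$ to $F$ and intersecting $S$ with every $N_j(x)$ for $j\le k$ and $x\in B$. The set $S$ stays in $U$, because $B\subseteq T_0\cap\dots\cap T_k$.

Let $A$ be the union of the chosen blocks, and let $A_k$ be the part added at stages $\ge k$. Every nonempty finite subset of $A_k$ is a $k$-block. So $A$ is 2-r-cohesive over $Z$.

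Suppose that $\Phi_k^A=D$. Case (i) at stage $k$ would have created a permanent disagreement, so case (ii) occurred. Take $F$ from the start of that stage, and $H$ as chosen there. Then $A_k\subseteq H$. Given $w$, search for a $k$-block $B\subseteq H$ with $\Phi_k^{F\cup B}(w){\downarrow}$. A long initial segment of $A_k$ is such a block and gives the value $D(w)$. All such blocks give the same value, since $H\in\mathcal C$. Thus $D\le_TH\oplus Z$, although $H$ is safe.

*From $n$ to $n+1$.* Let $D\not\le_TZ^{(n-1)}$. Apply the low basis theorem to the $\{0,1\}$-valued total extensions of the universal $\{0,1\}$-valued partial $Z$-computable function. This gives $L\ge_TZ$ with $L'\equiv_TZ'$, and a uniformly $L$-computable list $(c_e)$ of 2-colorings of $[\omega]^{n+1}$ that includes all $Z$-computable ones.

Let $Q$ be the class of functions $g:\omega\times[\omega]^n\to2$ such that, for every $m$, there is $y>m$ in $Y$ with
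$$c_e(\bar x,y)=g(e,\bar x)\quad\text{whenever } e\le m\text{ and }\max\bar x\le m.\tag{2}$$
For each $m$, this condition concerns finitely many values of $g$ and is decidable in $L'$. So $Q$ is $\Pi^0_1(L')$. It is nonempty: take limits along any nonprincipal ultrafilter containing $Y$.

Choose $g\in Q$ so that $P=g\oplus L'$ satisfies $D\not\le_TP^{(n-2)}$. For $n=2$, use cone avoidance. For $n\ge3$, use the low basis theorem, which gives $P^{(n-2)}\equiv_TZ^{(n-1)}$.

Apply (2) repeatedly, each time taking $m$ to be the previous $y$. This produces an infinite $P$-computable set $Y^*\subseteq Y$ on which $c_e(\bar x,y)=g(e,\bar x)$ whenever $e\le x_1<\dots<x_n<y$. By induction, some $A\subseteq Y^*$ is $n$-r-cohesive over $P$ and does not compute $D$. It is almost homogeneous for each $g(e,\cdot)$, and hence for each $c_e$. ∎

**Proof of Theorem B.** Lemma 3 with $m=n-2$ and Lemma 4 give (5), which implies (1).

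Lemma 3 gives the "if" directions of (2) and (3). The converses are Proposition 6 with $Z=\varnothing$ and $Z=0'$, respectively. Here we use that a set which is $n$-r-cohesive over $0'$ is $n$-cohesive.

For (4), Lemma 3 shows that the jump of every $n$-cohesive set computes $0^{(n+1)}$. Conversely, let $D\ge_T0^{(n+1)}$. Take $B\ge_T0^{(n)}$ with $B'\equiv_TB\oplus0^{(n+1)}\equiv_TD$. Let $A=\{a_0<a_1<\cdots\}$ come from Theorem A, and put
$$C=\{a_{2i+B(i)}:i\in\omega\}.$$
Then $C$ is $n$-cohesive and $C\le_TB$, so $C'\le_TD$. In the other direction, $C'$ computes $0^{(n+1)}$ and hence $A$. From $A$ and $C$ it recovers $B$, so it computes $D$.

Finally, by (2) some $n$-r-cohesive set does not compute $0^{(n-1)}$. Its degree is not $n$-cohesive, by (3). By Theorem A some $(n-1)$-cohesive set is computable from $0^{(n-1)}$. Its degree is not $n$-r-cohesive, by (1). ∎

## 5. Sharpness: proof of Theorem C

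Let $Z=0^{(n-2)}$, and let $A$ be an infinite $\Pi^0_n$ set. By Lemma 2, it suffices to show that $A$ is not 2-r-cohesive over $Z$. The complement of $A$ is c.e. in $Z'$. Let $A_s$ be the set of numbers not enumerated into it by step $s$.

We maintain a partition of $\omega$ into finite intervals and a labeling $\omega\to2$. Start with singletons, all labeled $0$. An interval is *mixed* at step $s$ if its elements in $A_s$ carry both labels. At step $s$, take the leftmost two adjacent unmixed intervals $I<J$. They exist because almost all intervals are singletons. If necessary, flip all labels on $J$ so that elements of $I\cap A_s$ and elements of $J\cap A_s$ have opposite labels. Then merge $I$ and $J$.

Once two numbers share an interval, whether their labels agree never changes. The procedure is defined, and has this property, with any oracle in place of $Z'$.

Every interval stops growing. Otherwise some interval grows to cover a tail of $\omega$. At some step it then contains an element of $A$ and merges with an interval containing another. From then on it is mixed and never merges again, a contradiction.

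Of any two adjacent final intervals, at least one contains elements of $A$ with opposite labels. Otherwise both are unmixed at all late steps, and infinitely many merges occur at or to the left of them, which is impossible. So there are arbitrarily large $x,y\in A$ that share a final interval and have opposite labels.

For $x<z$, let $c(x,z)$ be the label of $x$ after $z$ steps of the procedure, run with the stage $z$ enumeration of $Z'$ as oracle. Then $c\le_TZ$. Take $x,y$ as above. For all large $z$, this run is correct until $x$ and $y$ share an interval, so $c(x,z)\ne c(y,z)$. Choosing $z\in A$ shows that no tail of $A$ is homogeneous for $c$. ∎
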